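\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mdframed}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\NP}{\textsc{NP}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newcommand{\problem}[3]{\medskip
\begin{mdframed}[userdefinedwidth=0.95\linewidth,align=center]
\noindent\textsc{#1}\par
\noindent\textbf{Input:} #2\par
\noindent\textbf{Decision:} #3
\end{mdframed}\medskip}

\title{One Reduction for Distances and Diameters of Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

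\begin{document}

\begin{abstract}
Black and Steiner proved that shortest paths, shortest monotone paths and diameters are \NP-hard to compute on simple polytopes. We give a short, self-contained proof of all three results. To an instance of Partition we associate a hyperplane section of a box. It is a simple $d$-dimensional polytope, and each of the three quantities is at most $d$ exactly when the instance has a solution. No truncations are needed, and the diameter problem turns out to be hard already for nondegenerate transportation polytopes with two rows.
\end{abstract}

\maketitle

\section{Introduction}

The simplex method solves a linear program by walking in the graph formed by the vertices and edges of its feasible region. Distances in this graph limit what any pivot rule can achieve, so the complexity of computing them has received much attention. Frieze and Teng~\cite{FT} showed that the diameter of a polytope is \NP-hard to compute, and Sanit\`a~\cite{San} and Wulf~\cite{Wulf} strengthened their result. Hardness of shortest paths was established by De Loera, Kafer and Sanit\`a~\cite{DKS} and, for hyperplane sections of boxes, by Cardinal and Steiner~\cite{CS}. These results use degenerate polytopes. The nondegenerate case was raised in~\cite{DKS} for paths, and by Kaibel and Pfetsch~\cite[Problem~10]{KP} for the diameter. Black and Steiner~\cite{BS} settled both questions, and Dorfer~\cite{Dor} independently obtained hardness of shortest paths using the associahedron. The purpose of this paper is to simplify the proofs of Black and Steiner.

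In the problems below, a $d$-dimensional polytope $P\subseteq\mathbb{R}^d$ is given by $m$ rational inequalities, one for each facet. It is \textbf{simple} if exactly $d$ of them are tight at every vertex. We write $\dist$ for the distance in its graph and $\diam(P)$ for the largest distance. A path is \textbf{monotone} for an objective $\bc$ if $\bc^\intercal\x$ increases at every step. A \textbf{fractional knapsack polytope} is the intersection of a unit cube with one halfspace.

\problem{(Monotone) Distance on simple polytopes}
{A simple polytope $P$, a vertex $\bu$, an integer $k$, and a second vertex $\bv$ (in the monotone version, a rational objective $\bc$ instead of $\bv$).}
{Can $\bu$ be joined to $\bv$ by a path (to a maximizer of $\bc$ by a monotone path) with at most $k$ edges?}

\begin{theorem}[\cite{BS}]\label{thm:paths}
\textsc{Distance} and \textsc{Monotone Distance on simple polytopes} are \NP-hard, even for fractional knapsack polytopes and $k=m-d-2$.
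\end{theorem}

On a simple polytope, feasible bases correspond to vertices and simplex pivots to improving edges. This gives the following consequence.

\begin{cor}[\cite{BS}]
Given a linear program, a feasible basis and an integer $k$, it is \NP-hard to decide whether an optimal basis can be reached with at most $k$ pivots.
\end{cor}

Most of the work in~\cite{BS} goes into the next problem.

\problem{Diameter of simple polytopes}
{A simple polytope $P$ and an integer $k$.}
{Is $\diam(P)\le k$?}

\begin{theorem}[\cite{BS}]\label{thm:diam}
\textsc{Diameter of simple polytopes} is \NP-hard.
\end{theorem}

To deduce Theorem~\ref{thm:diam} from Theorem~\ref{thm:paths}, one has to make the hard pair of vertices control the diameter. Black and Steiner do this by replacing both vertices with towers of iterated truncations, called cyclic silos. They then need exact estimates for distances inside the towers, as well as a bound on the encoding length of the new inequalities. We avoid this step by choosing a polytope in which the hard pair is a farthest pair from the start. Both theorems then follow from one many-one reduction, and the only result we use beyond basic facts on polytopes is the hardness of Partition. The separate, positive result of~\cite{BS} on rock extensions is not treated here.

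Several ingredients come from earlier work. Section~\ref{sec:paths} is a streamlined variant of the distance reduction in~\cite{BS}. From there we take the nonintegral right-hand side, a device also used in~\cite{FT}, and the idea that one coordinate acts as a bounded buffer along a short path. The resulting ordering question is a case of the stock size problem~\cite{KKRW}. Our polytope is a section of a box, as in~\cite{CS}, or equivalently a $2\times(d+1)$ transportation polytope. Borgwardt, De Loera, Finhold and Miller~\cite{BDFM} showed that such polytopes have diameter at most $d+1$, improving a bound from~\cite{DK}. Lemma~\ref{lem:greedy} is a form of their bound that records when the last step can be needed, and we prove it directly. What is new is the choice of the box. When the Partition instance has a solution, a one-line count identifies all pairs of vertices that might need $d+1$ steps, and the solution saves a step for every one of them.

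\section{Shortest Paths}\label{sec:paths}

We reduce from the following \NP-hard problem~\cite{Karp}. The sum may be assumed even, since all numbers can be doubled.

\problem{Partition}
{Positive integers $\bb=(b_1,\dots,b_n)$ with even sum $2\beta$.}
{Is there a set $S\subseteq\{1,\dots,n\}$ with $\sum_{i\in S}b_i=\beta$?}

Call $\bb$ \textbf{solvable} if the answer is yes. Put $d:=n+2$ and
\[
(w_0,w_1,\dots,w_d):=(\beta+1,\ b_1,\dots,b_n,\ \beta,\ \beta),
\]
so that $\sum_i w_i=5\beta+1$. For the rest of the paper, let
\[
P:=\Big\{\x\in\mathbb{R}^{d+1}\ :\ 0\le x_i\le w_i\ \text{ for } 0\le i\le d,\quad \sum_{i=0}^d x_i=2\beta+\tfrac12\Big\}.
\]
Eliminating $x_0$ describes $P$ by $2d+2$ inequalities in $\mathbb{R}^d$, which can be written down in polynomial time.

We think of coordinate $i$ as a \textbf{jug} of capacity $w_i$ holding $x_i$ units of water. A jug is \textbf{partial} if it is neither empty nor full. To \textbf{pour} from a nonempty jug into a nonfull one is to transfer water until the first is empty or the second is full.

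\begin{lem}\label{lem:basic}
The polytope $P$ is simple, has dimension $d$, and has $2d+2$ facets. Its vertices are its points with exactly one partial jug, and the content of that jug lies in $\mathbb{Z}+\frac12$. Any pouring into or out of the partial jug of a vertex leads to an adjacent vertex.
\end{lem}

\begin{proof}
Every $w_i$ is at most $2\beta$, so $w_i<2\beta+\frac12<\sum_{\ell\ne i}w_\ell$. Hence the hyperplane meets the interior of the box and the relative interior of each of its facets, which gives the dimension and the number of facets. The capacities are integers and the total amount of water is not, so every point of $P$ has a partial jug. Thus at most $d$ inequalities are tight at any point. A vertex needs $d$ tight inequalities, and conversely the contents of $d$ jugs determine the last one. This proves simplicity and the description of the vertices. Finally, fixing the $d-1$ empty or full jugs not involved in a pouring defines a face of $P$. This face is a segment, and the pouring runs from one end of it to the other.
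\end{proof}

Call two vertices $\x,\y$ \textbf{opposite} if $x_0=y_0=\frac12$ and each of the jugs $1,\dots,d$ is full in one of them and empty in the other. Our hard pair consists of the opposite vertices
\[
\bu:=(\tfrac12,\ 0,\dots,0,\ \beta,\ \beta)\qquad\text{and}\qquad
\bv:=(\tfrac12,\ b_1,\dots,b_n,\ 0,\ 0).
\]

\begin{lem}\label{lem:no}
If $\dist(\bu,\bv)\le d$, then $\bb$ is solvable.
\end{lem}

\begin{proof}
Each step along an edge trades one tight inequality for another. None of the $d$ inequalities tight at $\bv$ is tight at $\bu$, so a path of length at most $d$ must gain a new one of them in every step, and never gains any other. Therefore jug $0$ stays partial, and each step fills one of the jugs $1,\dots,n$ from jug $0$ or empties one of the jugs $n+1,n+2$ into jug $0$.

Consider the first vertex of the path at which jugs $n+1$ and $n+2$ are both empty. Jug $0$ has just received $\beta$ units, so $\beta<x_0<\beta+1$, and hence $x_0=\beta+\frac12$. The remaining $\beta$ units are in the jugs $1,\dots,n$, each of which is empty or full. The full ones form a solution.
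\end{proof}

The converse holds for all opposite pairs at once, which will matter for the diameter.

\begin{lem}\label{lem:yes}
If $\bb$ is solvable, then any two opposite vertices $\x,\y$ are joined by a path of length $d$, each step of which changes exactly one of the jugs $1,\dots,d$, from its content in $\x$ to its content in $\y$.
\end{lem}

\begin{proof}
Let $X$ and $Y$ be the sets of jugs that are full in $\x$ and in $\y$. They partition $\{1,\dots,d\}$, and each has total capacity $2\beta$. Any such set splits into two parts of capacity $\beta$. Indeed, if it contains $n+1$ or $n+2$, take that jug as one part. Otherwise the set is $\{1,\dots,n\}$, and a solution splits it.

Write $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ for these splittings. One jug at a time, empty $X_1$ into jug $0$, fill $Y_1$ from jug $0$, empty $X_2$ into jug $0$, and fill $Y_2$ from jug $0$. The content of jug $0$ stays in $[\frac12,\beta+\frac12]$, so these are $d$ pourings as in Lemma~\ref{lem:basic}.
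\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
The objective $\bc^\intercal\x:=x_1+\dots+x_n-x_{n+1}-x_{n+2}$ has $\bv$ as its unique maximizer on $P$. If $\bb$ is solvable, the path of length $d$ from $\bu$ to $\bv$ in Lemma~\ref{lem:yes} is monotone. If not, then by Lemma~\ref{lem:no} there is no path of length at most $d$ at all. Since $d=(2d+2)-d-2$, both problems are \NP-hard for $k=m-d-2$.

To obtain a fractional knapsack polytope $K$, relax the equation defining $P$ to $\sum_i x_i\le 2\beta+\frac12$. Up to scaling the coordinates, $K$ has the required form. It has dimension $d+1$ and $2d+3$ facets, one of which is $P$. It is simple because the hyperplane contains no vertex of the box. A path in $K$ from $\bu$ to $\bv$ of length at most $d$ must use all its steps to drop the $d$ box inequalities tight at $\bu$, so it stays in $P$. The objective $\bc^\intercal\x+\sum_i x_i$ has $\bv$ as its unique maximizer on $K$, and on $P$ it differs from $\bc^\intercal\x$ by a constant. Hence both reductions work for $K$, with $k=d=(2d+3)-(d+1)-2$.
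\end{proof}

\section{Diameters}\label{sec:diam}

We keep the same polytope $P$. It remains to bound the distance between arbitrary vertices, which we do by correcting the jugs greedily.

\begin{lem}\label{lem:greedy}
Let $\x$ and $\y$ be vertices of $P$ with partial jugs $i$ and $j$, respectively. Call a jug $\ell\ne j$ \textbf{wrong} if $x_\ell\ne y_\ell$, and let $\delta$ be the number of wrong jugs.
\begin{itemize}
\item[(a)] If $i\ne j$, then $\dist(\x,\y)\le\delta$.
\item[(b)] If $i=j$, then $\dist(\x,\y)\le\delta+1$.
\end{itemize}
\end{lem}

\begin{proof}
We fix $\y$ and prove each part by induction on $\delta$. Every wrong jug is empty or full in $\y$.

(a) Jug $i$ is wrong. Assume $x_i<y_i$; the other case is symmetric, with the direction of every pouring reversed and the roles of empty and full exchanged.

Suppose first that $x_\ell<y_\ell$ for all wrong jugs $\ell$, as is the case when $\delta=1$. Together they lack exactly $x_j-y_j$ units. Fill them from jug $j$, beginning with jug $i$. Since jug $j$ always keeps at least $y_j>0$ units, each pouring ends with the receiving jug full and jug $j$ partial. We reach $\y$ in $\delta$ steps.

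Otherwise some wrong jug $\ell$ has $x_\ell>y_\ell=0$. Pour from $\ell$ into $i$. One of these two jugs ceases to be wrong, and the other is the partial jug of the new vertex. So $\delta$ drops by one, the partial jug is still not $j$, and induction applies.

(b) If $\delta=0$, then $\x=\y$. Otherwise pick a wrong jug $\ell$. Pour from $j$ into $\ell$ if $\ell$ is empty, and from $\ell$ into $j$ if $\ell$ is full. If jug $j$ is still partial, then $\ell$ is no longer wrong and induction applies. If not, then $\ell$ is the new partial jug and $\delta$ is unchanged, so by (a) another $\delta$ steps suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
We show that $\diam(P)\le d$ if and only if $\bb$ is solvable. If $\diam(P)\le d$, then $\bb$ is solvable by Lemma~\ref{lem:no}.

Conversely, let $\bb$ be solvable and let $\x,\y$ be any two vertices. In the notation of Lemma~\ref{lem:greedy} we have $\delta\le d$, so $\dist(\x,\y)\le d$ unless $i=j$ and $\delta=d$. In that remaining case, every jug $\ell\neq j$ is full in one of $\x,\y$ and empty in the other. Adding up the water in $\x$ and $\y$ gives
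\[
4\beta+1=x_j+y_j+(5\beta+1-w_j),\qquad\text{so}\qquad w_j=\beta+x_j+y_j\ge\beta+1 .
\]
As $\bb$ is solvable, no $b_\ell$ exceeds $\beta$. Hence $j=0$ and $x_0=y_0=\frac12$. Thus $\x$ and $\y$ are opposite, and $\dist(\x,\y)\le d$ by Lemma~\ref{lem:yes}.
\end{proof}

\section{Conclusion}

Sending $\x$ to the matrix with rows $(x_i)_i$ and $(w_i-x_i)_i$ identifies $P$ with the transportation polytope with column sums $w_0,\dots,w_d$ and row sums $2\beta+\frac12$ and $3\beta+\frac12$. So all three problems are \NP-hard already for nondegenerate transportation polytopes with two rows. In particular, Theorem~\ref{thm:diam} holds with $m=2d+2$ and $k=m-d-2$.

The silos of~\cite{BS} turn a distance into a diameter for any simple polytope of polynomially bounded diameter, whereas our argument is specific to $P$. Like the reduction in~\cite{BS}, ours starts from Partition and so gives only weak \NP-hardness. It also gives no constant-factor inapproximability, since $\diam(P)$ is always $d$ or $d+1$. We do not know whether the $\Pi_2^p$-hardness of the diameter of general polytopes~\cite{Wulf} extends to simple hyperplane sections of boxes.

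\end{document}
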